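\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ds}{\mathrm{d}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\ko}{\mathfrak{o}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Azadkia--Chatterjee's correlation coefficient adapts exactly to tangential data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{HH} showed that, for data on a smooth manifold, the null limit of Azadkia and Chatterjee's coefficient depends only on the manifold dimension. We find the exact scope of this phenomenon among all atomless laws. The null distribution converges in every bi-Lipschitz embedding of the data if and only if nearest neighbors are asymptotically aligned with the tangent bundle of the law. The limit is then normal under arbitrary dependence, with an explicit variance in which the geometry enters only through the dimension of that bundle. We also show that, contrary to a statement in the literature, the limiting variance need not exist: it oscillates for the Cantor distribution.
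\end{abstract}

\section{Introduction}

Let $X\in\R^d$ have an atomless law $\mu$, and let $Y\in\R$ have a continuous distribution function $F_Y$. Given $n$ independent copies $(X_i,Y_i)$, write $R_i$ for the rank of $Y_i$ and $N(i)$ for the index of the Euclidean nearest neighbor (NN) of $X_i$. Each $i$ breaks ties by its own independent, uniformly random ordering of the other indices. The coefficient of \citet{AC} is
\[
\xi_n=\frac{6}{n^2-1}\sum_{i=1}^n\min\{R_i,R_{N(i)}\}-\frac{2n+1}{n-1}.
\]
Suppose that $Y$ is independent of $X$, and that $\mu$ has a density with respect to the Hausdorff measure $\mathcal H^m$ on an $m$-dimensional $C^\infty$ manifold. \citet[Theorem 1.1]{HH} proved that $\sqrt n\,\xi_n$ then converges to $N(0,\frac25+\frac25\kq_m+\frac45\ko_m)$, where
\[
\kq_m=\frac{V_m}{U_m},\qquad
\ko_m=\iint_{|w_1-w_2|>\max(|w_1|,|w_2|)}e^{-\Leb\{B(w_1,|w_1|)\cup B(w_2,|w_2|)\}}\,\ds w_1\,\ds w_2 .
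\]
Here $w_1,w_2\in\R^m$, balls $B(x,r)$ are closed, $V_m$ is the volume of the unit ball of $\R^m$, and $U_m$ is the volume of the union of two unit balls with centers one unit apart.

We ask which laws enjoy a theorem of this kind. A limit that reflects only the intrinsic dimension should not depend on how the data are embedded. Accordingly, for a bi-Lipschitz map $f:\R^d\to\R^p$, let $\xi_n^f$ be the coefficient computed from the pairs $(f(X_i),Y_i)$. The answer involves a tangent space that every measure possesses.

\begin{definition}
A \emph{field} is a finite $\R^d$-valued measure $\omega$ whose distributional divergence is a finite measure. Let $\tau_\omega$ be the $\mu$-density of its $\mu$-absolutely continuous part. The \emph{tangent bundle} $V(x)$ is the smallest measurable family of linear subspaces such that $\tau_\omega(x)\in V(x)$ $\mu$-a.e.\ for every field $\omega$. We write $P_x$ for the orthogonal projection onto $V(x)$, and $k(x)=\dim V(x)$. The law $\mu$ is \emph{tangential} if
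\[
\frac{|(I-P_{X_1})(X_{N(1)}-X_1)|}{|X_{N(1)}-X_1|}\longrightarrow0\quad\text{in probability.}
\]
\end{definition}

To construct $V$, take a countable family of fields that maximizes the expected dimension of the span of their densities. It is the decomposability bundle of \citet[Sections 5--6]{AM}.

Put $U=F_Y(Y)$ and $G_x(t)=\mathrm P(U\ge t\mid X=x)$, viewed as an element of $L^2[0,1]$. Define
\begin{gather*}
\varphi_x(u)=\int_0^uG_x(t)\,\ds t,\qquad \kappa(u)=\E\,G_X(u)^2,\qquad
v_0=\Var\{2\varphi_X(U)-\|G_X\|^2+\kappa(U)\},\\
a(x)=\Var\{\varphi_x(U)\mid X=x\},\qquad b(x)=\iint_{[0,1]^2}\{G_x(s\vee t)-G_x(s)G_x(t)\}^2\,\ds s\,\ds t .
\end{gather*}
Under independence, $v_0=0$, $a=1/45$, $b=1/90$ and $\E\xi_n=-1/(n-1)$. Our main result follows.

\begin{theorem}[Characterization of adaptivity]\label{main}
For every atomless law $\mu$ on $\R^d$, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
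\item For $Y$ independent of $X$ and every bi-Lipschitz $f:\R^d\to\R^{d+3}$, the sequence $\sqrt n\,\xi_n^f$ converges in distribution.
\item The law $\mu$ is tangential.
\item We have $k(X)\ge1$ almost surely. Moreover, for every $Y$, however it depends on $X$, and every bi-Lipschitz $f:\R^d\to\R^p$, the sequence $\sqrt n(\xi_n^f-\E\xi_n^f)$ converges in distribution to $N(0,\sigma^2)$ and $n\Var(\xi^f_n)\to\sigma^2$, where
\[
\sigma^2=36\Big\{v_0+\E\big[(1+\kq_{k(X)})\,b(X)+\ko_{k(X)}\,a(X)\big]\Big\}.
\]
\end{enumerate}
Under independence, $\sigma^2=\frac25+\frac25\E\kq_{k(X)}+\frac45\E\ko_{k(X)}$.
\end{theorem}

Recall that a measure is \emph{$m$-rectifiable} if it is absolutely continuous with respect to $\mathcal H^m$ and is carried by countably many Lipschitz images of $\R^m$.

\begin{corollary}\label{cor}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\mu=\sum_{m=1}^d\mu_m$ with each $\mu_m$ $m$-rectifiable, then $\mu$ is tangential, and $k=m$ holds $\mu_m$-a.e.
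\item Let $s>0$, and let $\mu$ have a density with respect to $\mathcal H^s$ restricted to a Borel set of finite $\mathcal H^s$ measure. Then $\mu$ is tangential if and only if $s$ is an integer and $\mu$ is $s$-rectifiable.
\item For $d=1$, $\mu$ is tangential if and only if it has a Lebesgue density.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) contains the theorem of \citet{HH}. It also shows that mixed dimensions produce a single normal limit with averaged variance. Rectifiability is not the answer in general: Section~\ref{ex} gives a tangential law with no rectifiable part. We do not treat laws with atoms, and we do not claim that the dimension $d+3$ in (i) is optimal.
\end{remark}

\subsection{Literature review}

Theorem~\ref{main} draws on two literatures. On the statistical side, the closest results are these.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item \citet{DGS} obtained a self-normalized null limit, and \citet{CHC} give one for a related coefficient in metric spaces. \citet{SDH} identified the null variance for Lebesgue densities, and \citet{HH} did so for smooth manifolds. The constants go back to \citet{De} and \citet{He}. \citet{PY} treat general local statistics on $C^1$ manifolds.
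\item \citet{LH} proved that $(\xi_n-\E\xi_n)/\sqrt{\Var\,\xi_n}$ is asymptotically normal for every continuous joint distribution function under which $Y$ is not a function of $X$. Their Proposition 1.2(i) also states that $\lim n\Var(\xi_n)$ always exists.
\item \citet[Theorem 2.1]{GHL} found a closed form for this limit under dependence, when $X$ has a Lebesgue density that is continuous on its support.
\end{enumerate}
Relative to these, Theorem~\ref{main} extends the closed form to all tangential laws, and it proves that the condition is necessary. It also shows that the existence statement in (2) fails in that generality; Proposition~\ref{cantor} gives a counterexample on the line. The self-normalized theorem of \citet{LH} is not affected.

On the geometric side, tangent spaces defined through divergences go back to \citet{BBS}, and the duality behind Lemma~\ref{flatten} follows \citet{BCJ}. The invariance of blow-ups along $V$ appears in \citet{DM}. Inserting prescribed profiles into a Lipschitz map at sparse scales is an idea of \citet{AM} and \citet{MS}; see also \citet{Ba}. The new task here is to find profiles that provably move the variance, for an arbitrary non-tangential law.

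\subsection{Proof sketch}

In a directed NN graph, let $D_i$ be the in-degree of $i$, and let $M_i$ indicate that $N(N(i))=i$. Define the \emph{weight} of the graph and its normalized mean by
\[
W=\sum_i\{M_i+2D_i(D_i-1)\},\qquad \Phi_n=\E W/n .
\]
We use the following standard bounds \citep[cf.][]{BB}.

\begin{lemma}\label{degree}
Among distinct points of $\R^p$, a point is the first or second NN of at most $C_p$ others. Also, at most $C_p$ edges of length greater than $R$ end in a given ball of radius $R/10$.
\end{lemma}

Hence moving one point changes boundedly many edges, and changing one edge changes $W$ by a bounded amount. The next theorem reduces everything to the graph. Its proof rests on the H\'ajek representation of \citet{LH}, which we rederive because ties are allowed here.

\begin{theorem}\label{clt}
For every atomless $\mu$ and every $Y$, put
\[
s_n^2=36\big\{v_0+\E[(1+M_1)b(X_1)+(D_1-1)^2a(X_1)]\big\}.
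\]
Then $n\Var(\xi_n)-s_n^2\to0$, and $\E e^{\mathrm it\sqrt n(\xi_n-\E\xi_n)}-e^{-t^2s_n^2/2}\to0$ for all $t$. Under independence, $s_n^2=\frac25(1+\Phi_n)$.
\end{theorem}

We next look at $\mu$ on the scale of the sample. Set
\[
r_n(x)=\min\{r:\mu(B(x,r))\ge1/n\},\qquad \nu_n(x)=n\mu(x+r_n(x)\,\cdot\,).
\]
Measures carry the vague topology. Lebesgue measure on a subspace is \emph{normalized} if it gives mass one to $B(0,1)$.

\begin{lemma}[Blow-ups]\label{blow}
Conditionally on $k(X)\ge1$, the pairs $(P_X,\nu_n(X))$ are tight. Every subsequential limit in law $(P,\nu)$ almost surely satisfies $\nu(B(0,1))=1$ and $\nu=\Leb_V\otimes\nu'$. Here $V$ is the range of $P$, and $\nu'$ is a Radon measure on $V^\perp$ whose support contains $0$.

The law $\mu$ is tangential if and only if $k\ge1$ a.e.\ and every such $\nu'$ is almost surely concentrated at $0$. Equivalently, $k\geq1$ a.e.\ and $\nu_n(X)$ converges in probability to normalized Lebesgue measure on $V(X)$.
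\end{lemma}

\begin{lemma}[Flat limits]\label{flat}
Suppose that every subsequence has a further subsequence along which, for $\mu$-a.e.\ $x$, $\nu_n(x)$ converges to normalized Lebesgue measure on a subspace of dimension $m(x)\ge1$. Then $\E[M_1\mid X_1]\to\kq_{m(X_1)}$ and $\E[(D_1-1)^2\mid X_1]\to\ko_{m(X_1)}$ in $L^1$.
\end{lemma}

These results give sufficiency. For necessity we append three coordinates to the data. Given $S:\R^d\to\R^3$, let $\Phi_n(S)$ be computed from the points $(X_i,S(X_i))$. Call $S$ \emph{tie-free} if, almost surely, the second and third of these points are at different distances from the first. We write $\nabla$ for the Jacobian and $\|\cdot\|$ for its operator norm.

\begin{lemma}[Perturbation at one scale]\label{pert}
Suppose that $\mu$ is not tangential. We are in \emph{Case A} if $\mu\{k=0\}>0$, and in \emph{Case B} otherwise. There are $c,L,\theta>0$ with the following property.

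Let $S\in C^1_c(\R^d;\R^3)$ be tie-free. Let $O$ be an open set with $\mu(O)>1-\theta$ on which $\nabla S=0$ (Case A) or $\|\nabla S\|\le\theta$ (Case B). Then for every $\varepsilon>0$ there are $n>1/\varepsilon$ and $g^+,g^-\in C_c^1(O;\R^3)$ such that $S+g^\pm$ are tie-free and
\[
|g^\pm|\le\varepsilon,\qquad\|\nabla g^\pm\|\le L,\qquad\Phi_n(S+g^+)-\Phi_n(S+g^-)\ge c .
\]
Moreover, outside a set of $\mu$-measure at most $\varepsilon$, we have $\nabla g^\pm(x)P_x=0$ (Case A) or $\|\nabla g^\pm(x)P_x\|\le\varepsilon$ (Case B).
\end{lemma}

In Case A we let two sample points prefer either the same target or different targets, and the convexity of $D^2$ detects the difference. In Case B we lift two thin tubes away from the rest of the data and vary their separation. This leads to the following model.

\begin{lemma}[Two planes]\label{planes}
Place independent Poisson processes of intensities $\lambda_1,\lambda_2>0$ on two parallel $k$-planes at distance $h\in(0,\infty]$, where $k\geq1$. Let $F(h)$ be the mean weight of their NN graph per unit $k$-volume. Then $F(h)>F(\infty)$ for all large finite $h$.
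\end{lemma}

The last lemma lets us add infinitely many perturbations while keeping the Lipschitz constant bounded.

\begin{lemma}[Flattening]\label{flatten}
Let $O$ be open, and let $g\in C_c^1(O;\R^3)$ satisfy $\|\nabla g\|\le L$ and $\mu\{\|\nabla g(x)P_x\|>\varepsilon\}\le\varepsilon$. Then $g$ is a uniform limit of maps $\tilde g\in C_c^1(O;\R^3)$ with $\|\nabla\tilde g\|\le(1+\sqrt d)L+1$, each satisfying $\|\nabla\tilde g\|\le2\varepsilon$ on an open set of measure at least $1-2\varepsilon$. If $\mu\{\nabla g(x)P_x\ne0\}\le\varepsilon$, we can have $\nabla\tilde g=0$ on that open set.
\end{lemma}

\subsection{Two examples}\label{ex}

\begin{proposition}\label{cantor}
If $X$ has the middle-third Cantor distribution and $Y$ is independent of $X$, then $n\Var(\xi_n)$ has no limit, and $\sqrt n\,\xi_n$ does not converge in distribution.
\end{proposition}

For an example in the other direction, put $\epsilon_i=2^{-5^i}$. Start from a unit mass on the line, and at step $i$ move half of a heaviest atom a distance $\epsilon_i$ to the right. The limit $\varrho$ is atomless and singular. So $\mu=\Leb_{[0,1]}\otimes\varrho$ is singular and charges no rectifiable curve. The fields $\phi(x_1)e_1\mu$, with $\phi\in C_c^1(0,1)$, show that $e_1\in V(x)$.

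Given $n$, choose $i$ with $\epsilon_{i+1}^{1/2}<1/n\le\epsilon_i^{1/2}$. Discard the mass $O(1/i)$ involved in steps $i$ and $i+1$. The rest of $\mu$ lies in horizontal strips of mass of order $1/i$ and width $o(1/n)$. Each is at distance much greater than $i/n$ from all other mass. Hence NN directions are asymptotically horizontal, and $\mu$ is tangential with $k=1$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}

The implication (iii)$\Rightarrow$(i) is clear, because $\E\xi_n^f=-1/(n-1)$ under independence.

\emph{(ii)$\Rightarrow$(iii).} By Lemma~\ref{blow}, every subsequence has a further subsequence along which $\nu_n(x)$ converges to normalized Lebesgue measure on $V(x)$ for a.e.\ $x$. By \citet[Theorem 1.1]{AM}, the restriction of a Lipschitz map $f$ to $x+V(x)$ is differentiable at $x$ for $\mu$-a.e.\ $x$. The maps $z\mapsto\{f(x+r_nz)-f(x)\}/r_n$ are uniformly bi-Lipschitz, and on $V(x)$ they converge locally uniformly to a linear injection. The images of $\nu_n(x)$ therefore converge to a multiple of Lebesgue measure on a $k(x)$-plane. Normalizing changes the radius only by a convergent factor. So Lemma~\ref{flat} applies to $f(X)$, with dimension $k(X)$. Since $f$ is injective, it does not change $a(X)$, $b(X)$ or $v_0$. Theorem~\ref{clt} now gives (iii).

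\emph{(i)$\Rightarrow$(ii).} Suppose that $\mu$ is not tangential. Invertible linear maps transport fields, hence $V$, and they preserve the last condition of Lemma~\ref{blow}. So every such image of $\mu$ is also not tangential. Almost surely $X_1-X_2\ne\pm(X_1-X_3)$, and then $|A(X_1-X_2)|^2-|A(X_1-X_3)|^2$ is a nonzero polynomial in the matrix $A$. By Fubini's theorem, after a generic linear change of variables we may assume that $S=0$ is tie-free. The same argument shows that
\begin{equation}\label{generic}
\text{if $S$ is tie-free, then so is $S+\tau g$ for a.e.\ $\tau\in\R$.}
\end{equation}
For fixed $n$, the functional $\Phi_n$ is continuous in the uniform norm at every tie-free $S$.

Put $S_0=0$ and $O_0=\R^d$. At stage $j$, apply Lemma~\ref{pert} to $S_{j-1}$, $O_{j-1}$ and a small $\varepsilon_j$, obtaining $n_j$ and $g^\pm$. Replace $g^\pm$ by close approximations from Lemma~\ref{flatten}, multiplied by a generic factor near one. By \eqref{generic} and continuity, we obtain two tie-free candidates $S_{j-1}+\tilde g^\pm$ whose values of $\Phi_{n_j}$ differ by at least $c/2$. For $j\geq2$, choose one of them, $S_j=S_{j-1}+\tilde g_j$, so that
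\[
|\Phi_{n_j}(S_j)-\Phi_{n_{j-1}}(S_{j-1})|\ge c/4;
\]
for $j=1$ choose either. Here $\tilde g_j$ is supported in $O_{j-1}$, $|\tilde g_j|\le2\varepsilon_j$, and $\|\nabla\tilde g_j\|\le L'$ with $L'$ independent of $j$. There is an open set $O_j\subset O_{j-1}$ with $\mu(O_{j-1}\setminus O_j)\le2\varepsilon_j$ on which $\|\nabla\tilde g_j\|\le4\varepsilon_j$, and on which $\nabla\tilde g_j=0$ in Case A.

Choose $\varepsilon_j$ with $4\sum_j\varepsilon_j<\theta$, so that the induction continues. By continuity we can also make them decrease so fast that $S=\lim S_j$ satisfies $|\Phi_{n_j}(S)-\Phi_{n_j}(S_j)|\le c/16$ for all $j$.

At a point of $O_{j-1}\setminus O_j$, the gradients of the terms before $\tilde g_j$ sum to at most $\theta$, and those of the later terms vanish. Thus all $S_j$, and hence $S$, are $(L'+\theta)$-Lipschitz. The map $f(x)=(x,S(x))$ is bi-Lipschitz, and $\Phi_n(S)$ does not converge. By Theorem~\ref{clt}, (i) fails.\qed

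\subsection{Proof of Theorem~\ref{clt}}

Let $N_2(i)$ index the second NN. If $\psi$ is a bounded measurable map from $\R^d$ to a separable Hilbert space, then
\begin{equation}\label{lusin}
\E\|\psi(X_{N(1)})-\psi(X_1)\|^2+\E\|\psi(X_{N_2(1)})-\psi(X_1)\|^2\to0 .
\end{equation}
For continuous $\psi$ this holds because both neighbors tend to $X_1$ in probability. The general case follows by approximation in $L^2(\mu)$, since Lemma~\ref{degree} bounds the laws of both neighbors by $C_d\mu$. We apply \eqref{lusin} in particular to $\psi(x)=G_x$.

\emph{Step 1: removing the ranks.} Let $F_n$ be the empirical distribution function of the $U_i=F_Y(Y_i)$. Put $Z_i=U_i\wedge U_{N(i)}$ and $\kappa_n(t)=n^{-1}\#\{i:Z_i\ge t\}$. Up to an additive constant, $\xi_n=6n(n^2-1)^{-1}\sum_iF_n(Z_i)$.

By \eqref{lusin}, $\E\kappa_n(t)=\E[G_{X_1}(t)G_{X_{N(1)}}(t)]\to\kappa(t)$. The Efron--Stein inequality gives $\Var\,\kappa_n(t)=O(1/n)$. Since $\kappa_n$ is monotone and $\kappa$ is continuous, $\E\|\kappa_n-\kappa\|_\infty^2\to0$.

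Let $\Sigma_n=\sum_i\{Z_i+\kappa(U_i)\}$ and $\Delta=\sum_iF_n(Z_i)-\Sigma_n$. Resample observation $j$, and mark the new quantities by primes. Only boundedly many $Z_i$ change, and $\sum_i\{F_n'(Z_i)-F_n(Z_i)\}=\kappa_n(U_j')-\kappa_n(U_j)$. Hence
\[
|\Delta'-\Delta|\le C\sup_{t\in[0,1]}|F_n'(t)-t|+2\|\kappa_n-\kappa\|_\infty .
\]
Efron--Stein gives $\Var\,\Delta=o(n)$, so it suffices to study $\Sigma_n$.

\emph{Step 2: the conditional mean.} Let $\cF$ be generated by the $X_i$ and the tie-breaking orders. Then
\[
\E[\Sigma_n\mid\cF]=\sum_i\big\{\|G_{X_i}\|^2+\E[\kappa(U_i)\mid X_i]\big\}+\sum_ie_i,\qquad e_i=\langle G_{X_i},G_{X_{N(i)}}-G_{X_i}\rangle .
\]
Let $e_i^{(2)}$ be defined with $N_2(i)$ in place of $N(i)$. Deleting observation $j$ decreases $\sum_ie_i$ by $e_j+\sum_{i:N(i)=j}(e_i-e_i^{(2)})$. Efron--Stein and \eqref{lusin} give
\[
\Var\sum_ie_i\le Cn\,\E\big[e_1^2+(e_1^{(2)})^2\big]=o(n).
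\]
Up to this negligible term, the conditional mean is an i.i.d.\ sum.

\emph{Step 3: the conditional variance.} Given $\cF$, the $U_i$ are independent. The Hoeffding decomposition of $U_i\wedge U_j$ has linear parts $\varphi_{X_j}(U_i)$ and $\varphi_{X_i}(U_j)$, and degenerate part
\[
\int_0^1\{1(U_i\ge t)-G_{X_i}(t)\}\{1(U_j\ge t)-G_{X_j}(t)\}\,\ds t .
\]
The variance of the degenerate part is $b(X_i)+O(\|G_{X_i}-G_{X_j}\|)$. Also $\|\varphi_x-\varphi_y\|_\infty\le\|G_x-G_y\|$. By orthogonality and \eqref{lusin}, up to an error tending to zero in $L^1$,
\[
\frac1n\Var(\Sigma_n\mid\cF)=\frac1n\sum_i\Big[\Var\{(1+D_i)\varphi_{X_i}(U_i)+\kappa(U_i)\mid\cF\}+(1+M_i)b(X_i)\Big].
\]
The right side has variance $O(1/n)$, again by Efron--Stein. To find its mean, write $1+D_i=2+(D_i-1)$. The cross term vanishes in the limit, because $\E[(D_1-1)\psi(X_1)]=\E[\psi(X_{N(1)})-\psi(X_1)]\to0$ for bounded $\psi$. Since $\E[\varphi_X(U)\mid X]=\|G_X\|^2$, adding the variance from Step 2 gives $s_n^2/36+o(1)$.

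Finally, given $\cF$, the summands of $\Sigma_n$ are bounded and have a dependency graph of bounded degree. Every conditional cumulant of $\Sigma_n$ is therefore $O(n)$, uniformly in the conditioning \citep{Ja}. So the conditional characteristic function of $n^{-1/2}(\Sigma_n-\E[\Sigma_n\mid\cF])$ differs by $o(1)$ from the centered Gaussian one with the same variance. Combine this with the classical central limit theorem in Step 2. The formula under independence uses $\E D_1=1$.\qed

\subsection{Proof of Lemma~\ref{blow}}

\emph{Step 1: invariance.} For a.e.\ $x$, all $v\in V(x)$ and all $\phi\in C_c^1(B(0,1))$,
\begin{equation}\label{inv}
\int(\partial_v\phi)\Big(\frac{y-x}r\Big)\,\ds\mu(y)=o\big(\mu(B(x,r))\big)\qquad(r\to0).
\end{equation}
It suffices to take $v=\tau_\omega(x)$, with $\omega$ in a countable family of fields. Integration by parts bounds the integral by $C|\omega-v\mu|(B(x,r))+Cr|\dv\omega|(B(x,r))$. Besicovitch's differentiation theorem then gives \eqref{inv}.

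It follows that, for a.e.\ $x$ with $k(x)\ge1$,
\begin{equation}\label{rev}
\mu(B(x,5r))\ge2\mu(B(x,r))\quad\text{for all small }r.
\end{equation}
Otherwise, the measures $\mu(x+r\,\cdot)/\mu(B(x,5r))$ would have a subsequential limit on the open ball of radius $5$, of mass at most $1$, giving mass at least $1/2$ to $B(0,1)$. By \eqref{inv}, the balls $B(\pm3v,1)$ would have that same mass for a unit vector $v\in V(x)$. This is impossible.

\emph{Step 2: the mass of balls rarely jumps.} We claim that for $\lambda\ge1$, as $\alpha\to0$,
\begin{equation}\label{jump}
\mu\big\{x:k(x)\ge1,\ \exists r\ \text{with}\ \mu(B(x,r))\le\alpha,\ \mu(B(x,\lambda r))\ge\beta\big\}\le C_{d,\lambda}\,\alpha/\beta+o(1).
\end{equation}
We may take $r$ and $\lambda$ to be powers of two. Choose $r_0$ and a compact set $K$, containing almost all the mass of $\{k\ge1\}$, on which \eqref{rev} holds for $r\le r_0$. By differentiation, after decreasing $r_0$ and discarding arbitrarily little mass, we need only consider $x\in K$ such that, for all $r\le r_0$,
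\[
\mu(B(x,r))\ge r^{d+1},\qquad \mu(K\cap B(x,r))\ge\tfrac12\mu(B(x,r)).
\]
For such an $x$ in the set \eqref{jump}, let $i\ge0$ be the least integer for which $\rho=2^i\lambda r$ satisfies $\mu(B(x,2\rho))\le2^{d+2}\mu(B(x,\rho))$. Then
\[
\mu(B(x,\rho))\ge\beta_i:=2^{(d+2)i}\beta .
\]
Likewise $2^{(d+2)i}r^{d+1}\le1$, so $\rho\le\lambda r^{1/(d+2)}$. This tends to zero uniformly as $\alpha\to0$.

Spread the mass of $x$ over $K\cap B(x,\rho)$ in proportion to $\mu$. At a point $y$ of this set, $\mu(B(y,2\rho))\ge\beta_i$, and the density received from $x$ is at most $C/\max\{\beta_i,\mu(B(y,\rho))\}$. For given $i$ and $\rho$, the points $x$ that send mass to $y$ have total mass at most $C(2^i\lambda)^d\alpha$, as one sees by covering $B(y,\rho)$ with sets of diameter $r$. By \eqref{rev} at $y$, the sum over $\rho$ is geometric, and it is at most $C(2^i\lambda)^d\alpha/\beta_i$. Summing over $i$ and integrating over $y$ proves \eqref{jump}.

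\emph{Step 3: conclusion.} Taking $r=r_n(x)/2$ and $\alpha=1/n$ in \eqref{jump} gives tightness. Taking $r=\epsilon r_n(x)$, $\beta=1/n$ and $\alpha$ a small multiple of $1/n$ shows that $0$ is in the support of every limit $\nu$. By \eqref{inv}, $\nu$ is invariant under translations in $V$, so it has the stated product form. In particular it charges no sphere, and therefore $\nu(B(0,1))=1$.

Along the subsequence, the points $(X_i-X_1)/r_n(X_1)$, $i\geq2$, converge jointly with $P_{X_1}$ to a process that is Poisson with intensity $\nu$, given $(P,\nu)$. Its point nearest to $0$ is unique and nonzero. This point lies in $V$ almost surely if and only if $\nu'$ is concentrated at $0$. Finally, on $\{k=0\}$ the ratio in the definition of tangentiality equals one.\qed

\subsection{Proof of Lemma~\ref{flat}}

Pass to a subsequence as in the hypothesis. For $R\geq1$, define $D_1^R$ and $M_1^R$ by counting only edges of length at most $Rr_n(X_1)$. They are determined by the points in $B(X_1,2Rr_n(X_1))$. Given $X_1=x$, the rescaled sample converges to a homogeneous Poisson process in dimension $m=m(x)$, which almost surely has no ties. So $(D_1^R,M_1^R)$ converges in law to the corresponding pair $(D^R,M^R)$ for a point added to this process at the origin.

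Mecke's formula gives $\E D^R=1-e^{-R^m}$. It also gives $\E M^R\to\kq_m$ and $\E D^R(D^R-1)\to\ko_m$ as $R\to\infty$. Since $\E D_1=1$ exactly, we get $\limsup_n\E(D_1-D_1^R)\le e^{-R}$. Moreover $0\le M_1-M_1^R\le D_1-D_1^R$, and $D_1$ is bounded. Let $R\to\infty$.\qed

\subsection{Proof of Lemma~\ref{pert} in Case A}

Fix $\Lambda=100$. We need many regions that carry mass at several separated scales.

\begin{lemma}\label{annuli}
Let $K$ be compact with $\mu(K)>0$, and let $\eta>0$. For all large $n$ there are between $n/3$ and $n$ disjoint sets $A_i$, each meeting $K$, of diameter at most $\eta$, and with $\mu(A_i)\le2/n$. For each of them there are a center $z$ and radii $\rho_0<\rho_1<\rho_2<\rho_3$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\{\rho_0\le|y-z|\le2\Lambda\rho_3\}\subset A_i$;
\item the ball $B(z,\rho_0)$ and the annuli $\{\Lambda\rho_{l-1}<|y-z|\le\rho_l\}$, $l=1,2,3$, each have mass at least $c_d\,\mu(K)/n$.
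\end{enumerate}
\end{lemma}

We shall take $\theta<\mu\{k=0\}/4$. Apply the lemma to a compact set $K\subset O\cap\{k=0\}$ with $\mu(K)\ge\mu\{k=0\}/2$. Constants below do not depend on $S$, $O$, $\varepsilon$, $\eta$ or $n$.

\emph{Step 1: the construction.} Fix $\delta>0$. Take $\psi\in C_c^1((1,\Lambda);[0,1])$ equal to one outside a fraction $\delta$ of $(1,\Lambda)$, measured logarithmically. For one set $A_i$, put its center at the origin and consider the \emph{shells} $\{\zeta\Lambda^j\le|y|<\zeta\Lambda^{j+1}\}$, $j\in\mathbb Z$. On the $j$th shell define the height
\[
H(y)=\tau\zeta\Lambda^{j+4}\psi\big(|y|/(\zeta\Lambda^j)\big),
\]
where $\tau\in[1,2]$. Call the set where $\psi<1$ the \emph{fringe}. By averaging over $\log\zeta$, choose $\zeta$ so that the fringe inside $A_i$ has mass at most $2\delta/n$.

Let $r_l$ be the radius of the form $\zeta\Lambda^j$ in $(\rho_l,\Lambda\rho_l]$. For $l=1,2,3$, \emph{band} $l$ is $\{r_{l-1}\le|y|<r_l\}$. The \emph{cell} $\Omega_i\subset A_i$ is the union of the three bands. For signs $s,t\in\{\pm1\}$, choose unit vectors in $\R^3$ with
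\[
\langle u_1,u_2\rangle=s/4,\qquad\langle u_1,u_3\rangle=t/4,\qquad\langle u_2,u_3\rangle=-1/4 .
\]
\emph{Activating} the cell with signs $(s,t)$ means setting $g=Hu_l$ on band $l$. Outside the active cells, $g=0$. Every such $g$ is $C^1$ with $\|\nabla g\|\le L=L(\delta)$. By \eqref{generic}, fix $\tau$ so that $S+g$ is tie-free for each of these finitely many $g$.

Activate each cell independently with probability $p$. Independently for each cell, let $s$ be uniform and let $st=1$ with probability $\alpha\in[\frac13,\frac23]$. Consider the graph of the points $(X_j,g(X_j))$, ignoring $S$ for now. Then
\begin{equation}\label{russo}
\frac{\ds}{\ds\alpha}\E W=\frac p2\sum_i\E\Delta_i,\qquad\Delta_i=W_{++}-W_{+-}-W_{-+}+W_{--}.
\end{equation}
The subscripts give the signs of cell $i$, taken to be active, with everything else held fixed.

\emph{Step 2: the sign of $\Delta_i$.} Call cell $i$ \emph{clean} if its fringe has no sample point and none of the four graphs has an edge between $\Omega_i$ and another active cell. We show that $\Delta_i\ge0$ for a clean cell.

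The distance between a point of $\Omega_i$ and a point outside all active cells does not depend on $(s,t)$. So, by cleanness, every point outside $\Omega_i$ has the same NN in all four graphs. Within $\Omega_i$, only distances between bands 1 and 2 depend on $s$, and only distances between bands 1 and 3 depend on $t$. If a band is empty, then $\Delta_i=0$. Assume that all three are occupied.

Off the fringe we have $|y|\le\Lambda^{-3}H(y)$, and heights in different shells differ by a factor of at least $100$. For $x$ in band $l$ and $y$ in band $l'<l$, it follows that
\begin{equation}\label{cost}
|(x,g(x))-(y,g(y))|^2-|(x,g(x))|^2=-2H(x)H(y)\{\langle u_l,u_{l'}\rangle+\epsilon\},\qquad|\epsilon|\le0.01 .
\end{equation}
No point of bands 1 or 2 has its NN in band 3, because the other of these two bands contains a closer point. So the edges leaving band 3 depend only on $t$, and all other edges depend only on $s$. No mutual pair joins band 3 to bands 1 or 2. Thus $\sum_vM_v$ is a function of $s$ plus a function of $t$, and
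\[
\Delta_i=4\sum_vA_vB_v .
\]
Here $A_v$ and $B_v$ are the changes in the in-degree of $v$ when $s$ and $t$, respectively, go from $-1$ to $1$.

Let $\mathcal T$ be the set of sample points in the outermost occupied shell of band 1. Suppose that a point of band 3 changes its NN when $t$ increases. Its new NN lies in band 1, and hence in $\mathcal T$ by \eqref{cost}. Its old NN is not in $\mathcal T$, because the squared distances to all points of $\mathcal T$ fall by the same amount, and no other squared distance falls by more. Nor is its old NN in band 2, because \eqref{cost} makes every point of band 1 closer. Thus $B_v\ge0$ on $\mathcal T$, $B_v=0$ on band 2, and $B_v\le0$ elsewhere.

In the same way, a point of band 2 that changes its NN when $s$ increases moves its edge from outside $\mathcal T$ into $\mathcal T$. A point of band 1 that changes its NN moves its edge into band 2. It must then be the only point of band 1, so its old NN is not in $\mathcal T$. Thus $A_v\ge0$ on $\mathcal T$, and $A_v\le0$ outside $\mathcal T$ and band 2. Every product $A_vB_v$ is nonnegative.

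Now consider the event that each band contains exactly one sample point, the annulus $\{r_3\le|y|\le2r_3\}$ is empty, and $\{|y|<r_0\}$ contains a sample point lying in no active cell. By Lemma~\ref{annuli}, for $p\le1/2$ this event has probability at least some $c_1>0$, independent of $\delta$ and $p$.

Suppose that the event occurs and the cell is clean. Let $y_1$ be the point of band 1, and let $x$ be the point of band 2 or 3. If $g(y)=0$, the left side of \eqref{cost} equals $|y|^2-2\langle x,y\rangle$. This is positive for $|y|>2r_3$, and has absolute value at most $3\Lambda^{-6}H(x)H(y_1)$ for $|y|<r_0$. Comparison with \eqref{cost} shows that $x$ chooses $y_1$ exactly when its sign, $s$ or $t$, equals $1$. Hence $A_{y_1}=B_{y_1}=1$ and $\Delta_i\ge4$.

\emph{Step 3: few edges join active cells.} Fix the sample. We claim that the expected number of edges between distinct active cells is at most $C_Lp^2n$. Write $H(y)$ for the height that $y$ has when its cell is active. It is at most $L$ times the distance from $y$ to the complement of its cell.

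Consider such an edge $y\to y'$. Let $y^\circ$ be a nearest sample point to $y$ in $\R^d$ outside the cell of $y$. The expected number of $y$ for which $y$ and $y^\circ$ both lie in active cells is at most $p^2n$. For any other $y$, we have $g(y^\circ)=0$, and therefore
\begin{equation}\label{cand}
|y-y'|^2+\{H(y)-H(y')\}^2\le|y-y_1|^2+H(y)^2
\end{equation}
for every sample point $y_1$ outside the cell of $y$. This condition does not involve the activation or the signs.

Fix $y'$, translate it to the origin, and put $h=H(y')$. From each other cell that has a point satisfying \eqref{cand}, pick one such point. Any two picked points $y,y_1$ satisfy
\[
|y|\ge h/L,\qquad|y|^2\le(1+L^2)|y-y_1|^2,\qquad|y|^2\le|y-y_1|^2+2L|y|h .
\]
If they lie in the same cone of \eqref{cone} below and $|y_1|\le|y|$, the last inequality forces $|y_1|\le4Lh$. So, apart from one point per cone, the picked points lie in $B(0,4Lh)$ and are $h/(L\sqrt{1+L^2})$-separated. Their number is at most $C_L$. The probability that the cell of $y'$ and one of their cells are both active is at most $C_Lp^2$. Since in-degrees are bounded, the claim follows.

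\emph{Step 4: conclusion.} Each sign pair has probability at least $1/6$. By Step 3, the expected number of active cells that are joined to another active cell in one of their four graphs is therefore at most $C_Lp^2n$. Also $|\Delta_i|\le Cn_i$, where $n_i$ is the number of sample points in $\Omega_i$, a binomial variable with mean at most $2$. Step 2 and the Cauchy--Schwarz inequality give
\[
p\sum_i\E\Delta_i\ge pn\big(c_1-C\delta-C_Lp^{1/2}\big),
\]
where $C$ does not depend on $L$. Choose $\delta$ and then $p$ so that the bracket is at least $c_1/2$. Integrating \eqref{russo} gives two maps $g^\pm$ with $\Phi_n(g^+)-\Phi_n(g^-)\ge2c$, where $c=c_1p/24$.

Since $S$ is locally constant on $O$, adding $S$ changes on average at most $(\theta+o(1))n$ edges. For small enough $\theta$ and large $n$, the difference thus remains at least $c$. Finally, take $\eta$ small. Then $g^\pm$ are uniformly small and supported in a neighborhood of $K$ inside $O$, whose mass outside $K$ is at most $\varepsilon$. On $K$ we have $P_x=0$.\qed

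\subsection{Proof of Lemma~\ref{pert} in Case B}

\emph{Step 1: the construction.} By Lemma~\ref{blow}, along a subsequence $(P_X,\nu_n(X))$ has a limit such that, with positive probability, $P$ has a given rank $k\ge1$ and $\nu'$ is not concentrated at $0$. The support of $\nu'$ contains $0$. So there are radii $0<a_1<a_2$, almost surely not charged by $\nu'$, for which, with positive probability, the rank is $k$ and both
\[
\nu'\{|z|<a_1\}\quad\text{and}\quad\nu'\{a_1<|z|<a_2\}
\]
are positive. Take $(\lambda_1,\lambda_2)\in(0,\infty)^2$ in the support of their joint law on the rank-$k$ event. By Lemma~\ref{planes}, fix $h$ with $\gamma:=F(h)-F(\infty)>0$.

We choose in turn a large $R>h$, small $w$ and $\delta$, a small $\theta$, a large $T$, and a large $n$ in the subsequence. Only $T$ and $n$ will depend on $S$, $O$ and $\varepsilon$.

Take $[0,1]$-valued $C^1$ functions $\psi_1,\psi_2$ on $[0,\infty)$, supported in $[0,a_1)$ and $(a_1,a_2)$ respectively. Let each equal one exactly on a closed interval, the first containing a neighborhood of $0$, with positive endpoints almost surely not charged by $\nu'$. We can choose them, and a constant $C_1$, so that the following event $\mathcal A$ has some probability $\pi>0$:
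\begin{itemize}[itemsep=0pt]
\item the rank is $k$;
\item for $l=1,2$, both the $l$th mass displayed above and $\nu'\{\psi_l(|z|)=1\}$ are within $\delta$ of $\lambda_l$;
\item $\nu'\{|z|\le9R/w\}<C_1$.
\end{itemize}
We require $\theta<\pi/4$.

We use the sample size $n'=\lfloor w^kn\rfloor$ and the unit of length $\ell_x=r_n(x)/w$. In these units the limiting intensity is $\Leb_V\otimes\nu'$, with $\nu'$ contracted by the factor $w$. Write $z=(y-x)/\ell_x$, $z^\parallel=P_xz$ and $z^\perp=z-z^\parallel$. Define the cylinders
\[
Q_x(T,a)=\{y:|z^\parallel|\le T,\ |z^\perp|\le a\}.
\]
Take unit vectors $e,e^+\in\R^3$ with $2R|e-e^+|=h$, and let $e^-=-e$. Let $\chi$ be a $C^1$ cutoff, equal to one on $[0,1-\delta]$ and supported in $[0,1)$. For $\tau\in[1,1+\theta]$ put
\[
g_x^\pm(y)=2R\tau\ell_x\,\chi(|z^\parallel|/T)\big\{\psi_1(|z^\perp|/w)\,e+\psi_2(|z^\perp|/w)\,e^\pm\big\}.
\]
Then $\|\nabla g_x^\pm\|\le L$ with $L$ independent of $T\geq1$, and $\|\nabla g_x^\pm P_x\|=O(1/T)$. The two \emph{cores} of $x$ are the sets $\{|z^\parallel|\le(1-\delta)T,\ \psi_l(|z^\perp|/w)=1\}$, $l=1,2$. The rest of $Q_x(T,wa_2)$ is its \emph{fringe}.

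Let $g^\pm=\sum_xg_x^\pm$, summed over a finite set of centers whose cylinders $Q_x(2T,2R)$ are disjoint and lie in $O$. The centers are chosen in Step 4. Let $\cG^\pm$ be the NN graphs of the $n'$ points $(X_i,(S+g^\pm)(X_i))$.

\emph{Step 2: localization.} Call an edge \emph{exceptional} for $x$ if it has an endpoint in the fringe of $x$, or if it has an endpoint in a core of $x$ and is longer than $R\ell_x$. Let $\cG_x^\pm$ be the NN graph, in the same metric as $\cG^\pm$, of the points in the two cores of $x$ alone, keeping only edges of length at most $R\ell_x$.

The cores are lifted to height at least $2R\ell_x$, and $S$ is $\theta$-Lipschitz on $Q_x(2T,2R)$. So a non-exceptional edge that touches a core of $x$ belongs to $\cG^\pm_x$. Distances between points outside all cores and fringes are the same for both signs. Delete the edges leaving any vertex whose outgoing edge is exceptional in either graph. The remaining graphs then agree outside the cores. Therefore
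\begin{equation}\label{local}
W(\cG^+)-W(\cG^-)=\sum_x\{W(\cG_x^+)-W(\cG_x^-)\}+O(\#\text{exceptional edges}),
\end{equation}
with an implied constant depending only on $d$.

\emph{Step 3: one cylinder.} Suppose that $(P_x,\nu_n(x))$ converges to a limit in $\mathcal A$. We first count the exceptional edges for $x$.
\begin{itemize}[itemsep=0pt]
\item The fringe contains on average $O(\delta T^k)$ points, each of bounded degree.
\item A core point has another point of the same core within distance $R\ell_x/2$, except with probability $e^{-c'R^k}$. Here $c'>0$ depends only on $k,\lambda_1,\lambda_2$.
\item The lifted cores are covered by $O((T/R)^k)$ balls of radius $R\ell_x/10$. By Lemma~\ref{degree}, only $O((T/R)^k)$ long edges end in them.
\end{itemize}
The expected number of exceptional edges is thus $O((\delta+R^{-k})T^k)$, whatever the other centers are.

Next, the coordinates $z^\parallel$ of the points in the two cores converge to independent homogeneous Poisson processes on a ball of radius $(1-\delta)T$. Their intensities are within $\delta$ of $\lambda_1$ and $\lambda_2$. In units of $\ell_x$, distances up to $4R$ differ by $O(w+\theta R)$ from those in the two-plane model. The gap between the planes is $h$ for the sign $+$, and $4R$ for the sign $-$. In the latter case $\cG_x^-$ has no edges between the cores.

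The contribution of a vertex to $W(\cG_x^\pm)$ is bounded and is determined by the points within distance $2R$. The two-plane model almost surely has no ties. Consequently, with the parameters chosen in the stated order, $\E W(\cG_x^+)/(V_kT^k)$ and $\E W(\cG_x^-)/(V_kT^k)$ are as close as we wish to $F(h)$ and $F(\infty)$. These estimates are uniform in $\tau$ and in the $\theta$-Lipschitz map $S$.

For large $n$, the center $x$ therefore contributes at least $\gamma V_kT^k/2$ to the expectation of \eqref{local}, even after subtracting the bound for its exceptional edges. Also, by the last condition in $\mathcal A$, $\mu(Q_x(8T,8R))\le C_2T^k/n'$, with $C_2$ independent of $T$.

\emph{Step 4: many cylinders.} By Lusin's theorem, take a compact set $K\subset O\cap\operatorname{supp}\mu$ with $\mu(K)>1-\theta$ on which $P_x$ is continuous. Note that $r_n\to0$ uniformly on $K$. Call $x\in K$ \emph{good} if $k(x)=k$ and the two conclusions at the end of Step 3 hold. By Skorokhod's representation, the good points have mass at least $\pi/2$ for large $n$.

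Choose good centers one at a time. Take a remaining good point $x$ whose $\ell_x$ is at least half the supremum over the remaining points. Then discard every good $y$ for which $Q_y(2T,2R)$ meets $Q_x(2T,2R)$. By uniform continuity of $P$ on $K$, all the discarded points lie in $Q_x(8T,8R)$ when $n$ is large. We can therefore choose at least $\pi n'/(2C_2T^k)$ centers. By \eqref{local},
\[
\Phi_{n'}(S+g^+)-\Phi_{n'}(S+g^-)\ge c:=\frac{\gamma V_k\pi}{4C_2}.
\]
Choose $\tau$ by \eqref{generic} so that both maps are tie-free.

As $n\to\infty$, the maps $g^\pm$ tend to zero uniformly, and their supports lie in shrinking neighborhoods of $K$. The mass of these supports outside $K$ thus tends to zero. At $y\in K$ we have $\|\nabla g^\pm(y)P_y\|=O(1/T)+o(1)$. Taking $T$ and then $n$ large gives the remaining assertions, with sample size $n'$.\qed

\section{Proofs of the remaining results}

\subsection{Proof of Lemma~\ref{degree}}

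Cover the space by finitely many cones with apex $0$, within each of which all angles have cosine at least $3/4$. If $y,y_1$ lie in one cone and $0<|y_1|\le|y|$, then
\begin{equation}\label{cone}
|y-y_1|^2\le|y|^2-\tfrac12|y||y_1|,\qquad\text{and so}\qquad|y-y_1|\le|y|-\tfrac14|y_1| .
\end{equation}
Thus the origin is a first or second NN of at most two points in each cone. Sources of edges longer than $R$ that end in $B(0,R/10)$ have norm greater than $0.9R$. By \eqref{cone}, each cone contains at most one of them.\qed

\subsection{Proof of Lemma~\ref{planes}}

Let $\lambda=\min(\lambda_1,\lambda_2)$. Compare the graph with gap $h$ to the \emph{old} graph, which has gap $\infty$. Call a point \emph{lonely} if its old edge is longer than $h$, and a \emph{switcher} if its new NN is in the other plane. Only switchers change their edges, and they are lonely.

Their intensity $\beta$ is at least $h^{-C}e^{-\lambda V_kh^k}$ for large $h$. To see this, take a point of the sparser plane and put $t=\min(1,h^{1-k/2})$. Require its own plane to be empty within distance $\sqrt{h^2+t^2}$, and the other plane to have a point within distance $t$ of its projection.

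Now consider pairs of lonely points that are adjacent, or share a target, in the union of the two graphs. Their empty balls of radius $h$ have total Poisson mass at least $\lambda U_kh^k$. Their separation is at most twice the length of the longer old edge. By Mecke's formula, such pairs have intensity $O(h^Ce^{-\lambda U_kh^k})$, which is $o(\beta)$ because $U_k>V_k$.

Every created or destroyed mutual pair is of this kind. For a switcher $x$ with old NN $y$ and new NN $z$, it follows that
\[
F(h)-F(\infty)=4\beta\,\E\big[D_z-(D_y-1)\big]+o(\beta).
\]
Degrees here refer to the old graph, and $\E$ is the Palm expectation at a switcher.

Let $c$ be the absolute value of one coordinate of a uniform unit vector in $\R^k$. Let $\sigma(c)$ be the fraction of the unit ball whose first coordinate exceeds $c$.

Given $y$, the rest of its plane is Poisson outside a ball of radius greater than $h$, which has $y$ on its boundary. As $h\to\infty$, this ball becomes a half-space. At least half of any ball centered outside it lies outside it, so dominated convergence applies in Mecke's formula. Integrating in polar coordinates around $y$ gives
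\[
\limsup_{h\to\infty}\E(D_y-1)\le\frac12\,\E\frac1{1-\sigma(c)} .
\]

Next, let $t$ be the distance from $z$ to the projection of $x$, and let $\lambda'$ be the intensity in the plane of $z$. The probability of switching decreases in $t$. So $\lambda'V_kt^k$ is stochastically at most a standard exponential variable. Given $z$, the rest of its plane is Poisson outside a ball of radius $t$. Half of the rays from $z$ miss this ball, and the other rays leave it at distance $2ct$. A point at distance $r$ from $z$ chooses $z$ with probability at least $e^{-\lambda'V_kr^k}$. Hence
\[
\E D_z\ge\frac12+\frac12\,\E e^{-\lambda'V_k(2ct)^k}\ge\frac12+\frac12\,\E\frac1{1+(2c)^k}.
\]

The lower bound strictly exceeds the upper bound provided that $\sigma(c)\{2+(2c)^k\}<1$ for $0<c\le1$. The cap lies in a half-ellipsoid of height $1-c$ and radius $\sqrt{1-c^2}$. So $\sigma(c)\le\frac12(1-c)(1-c^2)^{(k-1)/2}$, and
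\[
\sigma(c)\{2+(2c)^k\}\le(1-c)\Big\{1+c\big(2c\sqrt{1-c^2}\big)^{k-1}\Big\}\le1-c^2<1 .\qquad\qed
\]

\subsection{Proof of Lemma~\ref{flatten}}

Let $\eta>0$, and let $\xi$ be a measurable vector function with $|\xi|\le1$ and $\xi(x)\perp V(x)$. We claim that $\xi$ lies in the $L^2(\mu)$-closure of the convex set
\[
\{\nabla u:u\in C_c^1(\R^d),\ |u|\le\eta,\ |\nabla u|\le1\}.
\]
If not, some $v\in L^2(\mu;\R^d)$ satisfies $m:=\sup_u\int v\cdot\nabla u\,\ds\mu<\int v\cdot\xi\,\ds\mu$. By the Hahn--Banach and Riesz theorems, there are measures $\alpha,\beta$, with total variations summing to at most $m$, such that
\[
\int v\cdot\nabla u\,\ds\mu=\eta^{-1}\!\int u\,\ds\alpha+\int\nabla u\cdot\ds\beta\qquad(u\in C_c^1).
\]
Thus $v\mu-\beta$ is a field, and its density is orthogonal to $\xi$. This gives $\int v\cdot\xi\,\ds\mu\le|\beta|(\R^d)\le m$, a contradiction.

Apply the claim to the rows of $I-P_x$. We get $C^1$ maps $u_j\to0$ uniformly, with $\|\nabla u_j\|\le\sqrt d$ and $\nabla u_j\to I-P$ in $\mu$-measure. The maps $g_j=g\circ(\mathrm{id}-u_j)$ converge uniformly to $g$ and are eventually supported in $O$. Their gradients are bounded by $(1+\sqrt d)L$ and converge in measure to $\nabla gP$. This proves the first assertion.

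For the second, fix a small $\eta>0$. For large $j$, we have $\|\nabla g_j\|<\eta$ on an open set $O'$ of mass at least $1-3\varepsilon/2$. Take a cutoff $\zeta\in C_c^1(O';[0,1])$ equal to one on an open set of mass at least $1-7\varepsilon/4$. Round each coordinate to a fine, suitably shifted grid, and smooth the jumps. This gives a $C^1$ map $\varpi$, arbitrarily close to the identity, with $\|\nabla\varpi\|\le C_d/\varepsilon$, that is locally constant on an open set of mass at least $1-\varepsilon/4$. If $\eta$ is small compared with $\varepsilon$ and the grid is fine enough, then $\tilde g=g_j\circ\{\mathrm{id}+\zeta(\varpi-\mathrm{id})\}$ has all the required properties.\qed

\subsection{Proof of Lemma~\ref{annuli}}

For an annulus $A=\{r\le|y-z_A|<R\}$, let $2A=\{r/2\le|y-z_A|<2R\}$. By \citet[Theorem 1.1]{GNY}, for any finite atomless measure on $\R^d$ and any $n$, there are $n$ annuli, each carrying at least a fraction $c_d/n$ of the mass, whose doubles $2A$ are disjoint. Apply this to $\mu$ restricted to $K$.

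At least half of the doubles have $\mu$-mass at most $2/n$. A double of diameter greater than $\eta$ contains a ball of radius comparable to $\eta$ near $K$, so only boundedly many doubles are that large. Take the remaining doubles as the sets $A_i$. Fix one, and let $\nu$ be the restriction of $\mu$ to $K\cap A$, with mass $m$.

Suppose first that every shell $\{\rho\le|y-z_A|\le2\Lambda\rho\}$ has $\nu$-mass at most $m/20$. Take $z=z_A$, and let $\rho_l$ be the least radius with $\nu(B(z,\rho_l))\ge(l+1)m/5$. Then $\nu(B(z,2\Lambda\rho_l))\le(l+1)m/5+m/20$, which gives (a) and (b).

Otherwise some such shell has a subset of diameter at most $\rho_3:=\rho/(5\Lambda)$ and $\nu$-mass at least $c_dm$. Let $\nu_3$ be the restriction of $\nu$ to it. Every ball of radius $2\Lambda\rho_3$ centered in the support of $\nu_3$ lies in $2A$.

Given $\nu_{l+1}$, of mass $m_{l+1}$, consider $\phi(\sigma)=\sup_y\nu_{l+1}(B(y,\sigma))$. It tends to zero with $\sigma$, and it satisfies $\phi(2\sigma)\le C_d\phi(\sigma)$. Let $\sigma$ be the largest power of two with $\phi(4\Lambda\sigma)\le m_{l+1}/2$. Some ball of radius $\sigma$ then has $\nu_{l+1}$-mass at least $c_dm_{l+1}$. Let $\nu_l$ be the restriction of $\nu_{l+1}$ to this ball, and put $\rho_l=2\sigma$.

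Do this for $l=2,1,0$, and take $z$ in the support of $\nu_0$. Each $\nu_l$ is carried by $B(z,\rho_l)$, and at least half of $\nu_{l+1}$ lies outside $B(z,\Lambda\rho_l)$. This proves (b).\qed

\subsection{Proof of Corollary~\ref{cor}}

(a) The measures $\mu_m$ are mutually singular. At $\mu_m$-a.e.\ $x$, the measure $r^{-m}\mu_m(x+r\,\cdot)$ converges to a positive multiple of Lebesgue measure on an $m$-plane \citep[Theorem 2.83]{AFP}. The other components are negligible there, by differentiation. So Lemma~\ref{flat} applies. Bi-Lipschitz maps preserve rectifiability, so it applies to every $f(X)$ as well. Hence Theorem~\ref{main}(i) holds, and $\mu$ is tangential. Comparison with Lemma~\ref{blow} gives $k=m$.

(b) One direction is (a). Suppose that $\mu$ is tangential. By Lemma~\ref{blow}, $r_{2n}(X)/r_n(X)\to2^{-1/k(X)}$ in probability, and this ratio never exceeds one. Summing logarithms gives
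\[
\log\{1/r_{2^j}(X)\}\ge j\{(\log2)/k(X)-o_P(1)\}.
\]
On the other hand, $\mu(B(x,r))=O(r^s)$ at a.e.\ $x$ \citep[Theorem 6.2]{Ma}. So $\log\{1/r_{2^j}(x)\}\le j(\log2)/s+O(1)$, and therefore $k\ge s$ a.e.

Put $m=\lceil s\rceil$. If $s<m$, or if $s=m$ and $\mu$ is not rectifiable, then $\mu$ charges a set of zero $m$-dimensional integral-geometric measure. In the second case this is the Besicovitch--Federer theorem \citep[Theorem 18.1]{Ma}. On such a set, the densities of any $m$ fields are linearly dependent $\mu$-a.e. This is \citet[Theorem 1.3]{ADHR}, applied to the system $\dv\omega_l-\alpha_l=0$, $1\le l\le m$, in the measures $\omega_l$ and $\alpha_l$. So $k\le m-1<s$ on that set, a contradiction.

(c) On the line, a field is a function of bounded variation times Lebesgue measure. So $k=1$ a.e.\ forces $\mu$ to have a density. The converse is (a).\qed

\subsection{Proof of Proposition~\ref{cantor}}

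Call the $2^j$ intervals at level $j$ of the Cantor construction \emph{cylinders}, and put $p_j=2^{-j}$. Almost surely, the NN of a point lies in the smallest cylinder that contains it and another sample point. So mutual pairs correspond to cylinders with exactly one point in each child. This gives
\[
\E M_1=\frac{n-1}2\sum_{j\ge0}p_j(1-p_j)^{n-2}.
\]

A vertex of in-degree two belongs to a mutual pair, say in a cylinder $I$ of level $j$. Suppose that it is the left member of the pair. Its left neighbor points to it exactly when, for some right child $A\supset I$, the sibling of $A$ contains exactly one sample point and $A$ has no sample point to the left of $I$.

Let $A$ lie $i$ levels above $I$, and let $r$ cylinders of level $j$ precede $I$ in $A$. There are $2^{j-i-1}$ choices of $A$. The region that must contain no further points has mass $lp_j$, where $l=2^i+r+1$ runs once through $2,\dots,2^j$. Counting both sides gives
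\[
2\,\E D_1(D_1-1)=(n-1)(n-2)\sum_{j\ge1}p_j^2\sum_{l=2}^{2^j}(1-lp_j)^{n-3}.
\]
By dominated convergence, along $n=\lfloor t2^j\rfloor$ with $j\to\infty$,
\[
\Phi_n\to\Psi(t)=\sum_{i\in\mathbb Z}\psi(2^it),\qquad\psi(v)=\tfrac12ve^{-v}+v^2\sum_{l\ge2}e^{-lv}.
\]

The function $y\mapsto\Psi(2^y)$ has period one. For $z=2\pi\mathrm iq/\log2$ with $q\in\mathbb Z$, its Fourier coefficients are
\[
\frac1{\log2}\int_0^\infty\psi(v)v^{z-1}\,\ds v=\frac{\Gamma(1+z)}{\log2}\Big\{\frac12+(1+z)\sum_{l\ge2}l^{-2-z}\Big\}.
\]
Powers of two contribute exactly $1/3$ to the last sum. The other terms have total modulus at most $\pi^2/6-4/3$, which is less than $1/3$. So the sum is bounded away from zero, and the coefficient is nonzero for large $q$. Thus $\Psi$ is not constant and $\Phi_n$ does not converge. Theorem~\ref{clt} completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem[Alberti and Marchese(2016)]{AM} Alberti, G. and Marchese, A. (2016). On the differentiability of Lipschitz functions with respect to measures in the Euclidean space. \emph{Geom. Funct. Anal.} 26, 1--66.
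\bibitem[Ambrosio et~al.(2000)]{AFP} Ambrosio, L., Fusco, N. and Pallara, D. (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.
\bibitem[Arroyo-Rabasa et~al.(2019)]{ADHR} Arroyo-Rabasa, A., De Philippis, G., Hirsch, J. and Rindler, F. (2019). Dimensional estimates and rectifiability for measures satisfying linear PDE constraints. \emph{Geom. Funct. Anal.} 29, 639--658.
\bibitem[Azadkia and Chatterjee(2021)]{AC} Azadkia, M. and Chatterjee, S. (2021). A simple measure of conditional dependence. \emph{Ann. Statist.} 49, 3070--3102.
\bibitem[Bate(2020)]{Ba} Bate, D. (2020). Purely unrectifiable metric spaces and perturbations of Lipschitz functions. \emph{Acta Math.} 224, 1--65.
\bibitem[Bickel and Breiman(1983)]{BB} Bickel, P. J. and Breiman, L. (1983). Sums of functions of nearest neighbor distances, moment bounds, limit theorems and a goodness of fit test. \emph{Ann. Probab.} 11, 185--214.
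\bibitem[Bouchitt\'e et~al.(1997)]{BBS} Bouchitt\'e, G., Buttazzo, G. and Seppecher, P. (1997). Energies with respect to a measure and applications to low dimensional structures. \emph{Calc. Var. Partial Differential Equations} 5, 37--54.
\bibitem[Bouchitt\'e et~al.(2005)]{BCJ} Bouchitt\'e, G., Champion, T. and Jimenez, C. (2005). Completion of the space of measures in the Kantorovich norm. \emph{Riv. Mat. Univ. Parma} (7) 4*, 127--139.
\bibitem[Chen et~al.(2026)]{CHC} Chen, Y., He, S. and Chen, X. (2026). Directional dependence in metric spaces: measuring strength and quantifying uncertainty. arXiv:2612.11143.
\bibitem[Deb et~al.(2020)]{DGS} Deb, N., Ghosal, P. and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.
\bibitem[Del Nin and Merlo(2022)]{DM} Del Nin, G. and Merlo, A. (2022). Endpoint Fourier restriction and unrectifiability. \emph{Proc. Amer. Math. Soc.} 150.
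\bibitem[Devroye(1988)]{De} Devroye, L. (1988). The expected size of some graphs in computational geometry. \emph{Comput. Math. Appl.} 15, 53--64.
\bibitem[Gao et~al.(2026)]{GHL} Gao, M., Han, F. and Li, Q. (2026). Limit theorems of Azadkia-Chatterjee's conditional graph correlation. arXiv:2606.15433.
\bibitem[Grigor'yan et~al.(2004)]{GNY} Grigor'yan, A., Netrusov, Y. and Yau, S.-T. (2004). Eigenvalues of elliptic operators and geometric applications. \emph{Surveys in Differential Geometry} IX, 147--217.
\bibitem[Han and Huang(2022)]{HH} Han, F. and Huang, Z. (2022). Azadkia-Chatterjee's correlation coefficient adapts to manifold data. arXiv:2209.11156.
\bibitem[Henze(1987)]{He} Henze, N. (1987). On the fraction of random points with specified nearest-neighbour interrelations and degree of attraction. \emph{Adv. Appl. Probab.} 19, 873--895.
\bibitem[Janson(1988)]{Ja} Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16, 305--312.
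\bibitem[Lin and Han(2022)]{LH} Lin, Z. and Han, F. (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031, revised version.
\bibitem[Marchese and Schioppa(2019)]{MS} Marchese, A. and Schioppa, A. (2019). Lipschitz functions with prescribed blowups at many points. \emph{Calc. Var. Partial Differential Equations} 58; arXiv:1612.05280.
\bibitem[Mattila(1995)]{Ma} Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.
\bibitem[Penrose and Yukich(2013)]{PY} Penrose, M. D. and Yukich, J. E. (2013). Limit theory for point processes in manifolds. \emph{Ann. Appl. Probab.} 23, 2161--2211.
\bibitem[Shi et~al.(2024)]{SDH} Shi, H., Drton, M. and Han, F. (2024). On Azadkia-Chatterjee's conditional dependence coefficient. \emph{Bernoulli} 30, 851--877.
\end{thebibliography}

\end{document}
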